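\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Feas}{\mathcal{F}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\den}[1]{[\![#1]\!]}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\GL}{GL}

\title{Deciding State Reachability with Three Purely Dense-Choice Counters}
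\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A purely dense-choice counter holds a non-negative real number and can be tested for zero. It is updated by adding or subtracting an amount $\delta\in(0,1)$, which is chosen anew at each step and shared by all counters. State reachability is known to be decidable with two such counters and undecidable with four. We show that with three counters it is decidable, and in fact $\op{P}$-complete: these machines accept exactly the context-free languages. We also settle the six other cases left open by Bouchy, Finkel and San Pietro, which involve tests against constants or additional reversal-bounded counters.
\end{abstract}

\section{Introduction}

Proposed by Xie, Dang, Ibarra and San Pietro \cite{XDIP} in 2003, \emph{dense-choice counter machines} are counter machines over the non-negative reals. In addition to the usual updates by $\pm1$, a transition may pick a number $\delta$ strictly between $0$ and $1$, add it to some counters and subtract it from others. This models quantities, such as the contents of tanks or buffers, that move in amounts which the program does not control. A counter that is never updated by $\pm1$ is called \emph{purely dense-choice}.

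The basic question on these machines is the \emph{State Reachability Problem}: is there a run that ends in a given control state? Two counters with updates by $\pm1$ already make it undecidable \cite{Minsky}, so one turns to purely dense-choice counters. The problem is then decidable for two counters and undecidable for four \cite{XDIP}, which leaves a gap at three.

Bouchy, Finkel and San Pietro \cite{BFS} revisited the model and tabulated the status of several variants. In these variants the counters are bounded and may be compared with integer constants, or the machine has additional reversal-bounded counters. Seven entries of their table are unknown, all for two or three counters. One of them is the gap above.

The same kind of update has since been studied in \emph{continuous vector addition systems with states}, where a transition adds an arbitrary integer vector scaled by a fraction. Blondin and Haase \cite{BH} show that reachability is $\op{NP}$-complete without zero tests, and undecidable with zero tests from dimension four on. Without zero tests, Balasubramanian \emph{et al.}~\cite{BHMTZ} prove that the sequences of transitions between two configurations form a regular language. With tests, Blondin \emph{et al.}~\cite{BLMOP} give a polynomial-time algorithm for one counter, and Almagor \emph{et al.}~\cite{AGLP} show that reachability between given configurations is $\op{NP}$-hard for two. None of these results decides the case of three counters with zero tests.

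\begin{figure}[ht]
\centering\small
\begin{tabular}{ccccc}
\toprule
Purely dense-choice & Zero tests & Bounded and & With r.b. & With $k$-testable\\
counters & only & $k$-testable & counters & r.b. counters\\
\midrule
$1$ & Decidable & Decidable & Decidable & Decidable\\
$2$ & Decidable & \textbf{Decidable} & \textbf{Undec.} & \textbf{Undec.}\\
$3$ & \textbf{P-complete} & \textbf{Undec.} & \textbf{Undec.} & \textbf{Undec.}\\
$\geq4$ & Undec. & Undec. & Undec. & Undec.\\
\bottomrule
\end{tabular}
\caption{Status of the State Reachability Problem (r.b.\ stands for reversal-bounded). The entries in bold are proved here. The others are from \cite{XDIP,BFS}.}
\label{fig-landscape}
\end{figure}

\subsection*{Contributions}

Our main result is that three purely dense-choice counters have exactly the power of one stack.

\begin{theorem}\label{thm-main}
Machines with three purely dense-choice counters accept exactly the context-free languages. Their State Reachability Problem is decidable, and $\op{P}$-complete.
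\end{theorem}

Three shorter arguments fill in the rest of Figure~\ref{fig-landscape}.

\begin{theorem}\label{thm-rest}
The State Reachability Problem is
\begin{enumerate}
\item decidable for two bounded $k$-testable purely dense-choice counters;
\item undecidable for three bounded $k$-testable purely dense-choice counters, already for $k=1$;
\item undecidable for two purely dense-choice counters together with finitely many reversal-bounded dense-choice counters, already when all tests are zero tests.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm-main} keeps track of a run only when some counter is zero. At such a moment, up to scaling, the valuation is described by the ratio of the two other counters. We store the continued fraction of this ratio on a stack.

Several ingredients have precedents. Relaxing strict guards and then forcing every move onto a one-dimensional boundary is a technique that Vialard \cite{Vialard} uses for two-clock weighted timed games. There the relaxation preserves the value. Here it does not preserve reachability, and we correct it with tangent cones. The link between continued fractions and $\GL_2(\Z)$ is classical, and Potapov and Semukhin \cite{PS} use the word structure of this group to decide reachability questions. Finally, our stack postpones changes to its deeper part, as in the pushdown systems with stack manipulation of Uezato and Minamide \cite{UM}.

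\section{Definitions}

\begin{definition}
A \textbf{dense-choice counter machine} with $d$ counters is a tuple $\M=(Q,q_0,q_f,T)$, where:
\begin{itemize}
\item $Q$ is a finite set of \textbf{states}, with initial state $q_0$ and final state $q_f$;
\item $T$ is a finite set of \textbf{transitions} $q\xrightarrow{g,\lambda}q'$. The \textbf{guard} $g$ is a conjunction of tests $x_j=0$ or $x_j>0$, and the \textbf{update} $\lambda$ belongs to $\{0,1,-1,\Delta,-\Delta\}^d$.
\end{itemize}
\end{definition}

A \textbf{configuration} is a pair $(q,x)\in Q\times\R_{\geq0}^d$. The transition above leads from $(q,x)$ to the configuration $(q',x')$ if $x$ satisfies $g$ and, for some $\delta\in(0,1)$, the vector $x'-x$ is obtained from $\lambda$ by replacing $\Delta$ with $\delta$. A \textbf{run} is a finite sequence of such steps that starts in $(q_0,0)$. The \textbf{State Reachability Problem} asks whether some run ends in state $q_f$.\footnote{Leaving the initial valuation free gives an equivalent problem. In one direction, start with loops that increase each counter. In the other, start by testing all counters for zero.} If each transition is labelled with a letter or with the empty word, the \textbf{language} of $\M$ is the set of labels of the runs that end in $q_f$.

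A counter is \textbf{purely dense-choice} if it is never updated by $1$ or $-1$. It is \textbf{$k$-testable} if guards may also compare it with $0,1,\dots,k$ using $<$, $=$ or $>$. It is \textbf{$b$-bounded} if it never exceeds $b$ in a run. It is \textbf{reversal-bounded} if the number of its alternations between increasing and decreasing is bounded over all runs.

We use some standard convex geometry. We write $\cone(D)$ for the set of non-negative combinations of $D$, with $\cone(\emptyset)=\{0\}$, and $\ri X$ for the relative interior of $X$. For convex sets $X$ and $Y$ we have \cite[Section~6]{Rock}:
\begin{align}
\ri(X+Y)&=\ri X+\ri Y,\label{eq-sum}\\
\ri(X\cap Y)&=\ri X\cap\ri Y\quad\text{if the right-hand side is non-empty,}\label{eq-cap}\\
X+\ri X&\subseteq\ri X\quad\text{if $X$ is a cone.}\label{eq-cone}
\end{align}
A subset of $\R^n$ is \textbf{sign-definable} if it is a Boolean combination of sets $\{z:\ell(z)>0\}$, where each $\ell$ is a linear form with integer coefficients. Such sets are invariant under positive scaling. By Fourier--Motzkin elimination, they are closed under projection.

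\medskip
\textbf{Until Section~\ref{sec-rest}, every machine has three counters, all purely dense-choice, and uses zero tests only.}

\section{From Dense-Choice Machines to Pushdown Automata}

We first separate the behaviour of the counters from the finite control.

Let $V=\{-1,0,1\}^3$. For $S\subseteq\{1,2,3\}$, let $F_S$ be the set of $x\in\R_{\geq0}^3$ whose non-zero coordinates are exactly those in $S$. Let $\ol{F_S}$ be its closure, so that $\ri\ol{F_S}=F_S$. We write $O=F_{\{1,2,3\}}$ for the open octant, and $\partial=\ol{O}\setminus O$ for its boundary.

\begin{definition}[Feasible word]
An \textbf{instruction} is a pair $(v,S)$ with $v\in V$ and $S\subseteq\{1,2,3\}$. A \textbf{run} of the word $w=(v_1,S_1)\cdots(v_n,S_n)$ is a sequence of reals $\delta_1,\dots,\delta_n>0$ such that the points $p_0=0$ and $p_i=p_{i-1}+\delta_iv_i$ satisfy $p_i\in F_{S_i}$ for all $i\geq 1$. A word is \textbf{feasible} if it has a run, and $\Feas$ denotes the set of feasible words.
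\end{definition}

The language $\Feas$ does not depend on any machine. The technical core of the article is the following theorem, proved in Section~\ref{sec-stack}.

\begin{theorem}\label{thm-feas}
The language $\Feas$ is context-free.
\end{theorem}

We now derive Theorem~\ref{thm-main} from it, one direction at a time.

\begin{lemma}\label{lem-upper}
From a machine $\M$, one can build in polynomial time a pushdown automaton with the same language.
\end{lemma}
\begin{proof}
Build a finite automaton on the states $(q,S)$, with initial state $(q_0,\emptyset)$. Take a transition $q\xrightarrow{g,v\Delta}q'$ of $\M$, a set $S$ such that the points of $F_S$ satisfy $g$, and any set $S'$. Add an edge from $(q,S)$ to $(q',S')$ that carries the instruction $(v,S')$ and the label of the transition.

A run of $\M$ gives a path whose instructions form a feasible word. Conversely, take a path with a feasible word, and a run of that word. Multiplying all the $\delta_i$ by a small positive number brings them into $(0,1)$ and preserves the conditions $p_i\in F_{S_i}$. This gives a run of $\M$ with the same labels.

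It remains to take the product of this finite automaton with a fixed pushdown automaton for $\Feas$. The product reads the labels and guesses the instructions.
\end{proof}

\begin{lemma}\label{lem-lower}
From a context-free grammar, one can build in logarithmic space a machine with the same language.
\end{lemma}
\begin{proof}
Convert the grammar to a pushdown automaton with two stack symbols $\op X$ and $\op Y$. We may assume that it pushes or pops at most one symbol per step, starts with the empty stack, and accepts in a final state with the empty stack.

A machine executes an instruction $(v,S)$ by performing the update $v\Delta$ and then testing each counter. We represent the stack by a valuation $(x,y,0)$ with $x,y>0$, initialised to $x=y$ by the instruction $((1,1,0),\{1,2\})$. The operations on $\op X$ are:
\begin{align*}
\text{push }\op X:&\quad((1,-1,1),\{1,3\})\;((0,1,-1),\{1,2\}),&&\text{which gives }(x+y,y,0);\\
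\text{pop }\op X:&\quad((-1,-1,1),\{1,3\})\;((0,1,-1),\{1,2\}),&&\text{which gives }(x-y,y,0).
\end{align*}
In both lines, the zero tests force $\delta=y$ at each step. The second line requires $x>y$, and it undoes the first. The operations on $\op Y$ are obtained by exchanging the first two counters.

By induction, $x>y$ when the top symbol is $\op X$, $x<y$ when it is $\op Y$, and $x=y$ when the stack is empty. The machine ends with $((-1,-1,0),\emptyset)$, which checks $x=y$. For any given computation, a small enough initial value keeps every $\delta$ below $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Lemmas~\ref{lem-upper} and~\ref{lem-lower} give the equality of the two language classes. Emptiness of context-free languages is in $\op P$ for pushdown automata, and is $\op P$-hard for grammars \cite{JL}.
\end{proof}

\section{Simplifying Transformations of Runs}\label{sec-simpl}

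Up to scaling, a non-zero point of $\partial$ has one degree of freedom, whereas a point of $O$ has two. The difficulty in Theorem~\ref{thm-feas} is that a run may stay in $O$ for arbitrarily long. We remove it in three steps:
\begin{description}
\item[Step 1:] Relax the strict constraints, so that a run may skip a move or touch the boundary.
\item[Step 2:] Bound the number of moves actually made between two visits to the boundary.
\item[Step 3:] Bring this number down to two, except when the end point does not depend on the starting point.
\end{description}

\paragraph*{Comments.}
Step 1 creates the room needed for the other two. It also gives runs to some infeasible words, so it comes with a check that detects them. This check can be made along \emph{any} relaxed run, which leaves us free to choose a convenient one in Steps 2 and 3. The two lemmas of this section are proved in Appendix~\ref{sec-app}.

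\subsection{Relaxing Strict Constraints}

\begin{definition}[Relaxed run]
A \textbf{relaxed run} of $w=(v_1,S_1)\cdots(v_n,S_n)$ is a sequence of reals $\delta_1,\dots,\delta_n\geq0$, with $\delta_i=0$ whenever $v_i=0$, such that the points $p_0=0$ and $p_i=p_{i-1}+\delta_iv_i$ satisfy, for all $i\geq1$,
\[p_i\in\ol{F_{S_i}},\qquad\text{and}\qquad p_i\neq0\ \text{ if }S_i\neq\emptyset.\]
Step $i$ is \textbf{active} if $\delta_i>0$, and \textbf{idle} otherwise.
\end{definition}

Every feasible word has a relaxed run. The converse fails.

\begin{example}\label{ex-relax}
The word $((1,1,0),\{1,2\})\;((0,-1,0),\{1,2\})\;((-1,-1,0),\emptyset)$ makes two counters equal, decreases one of them, and then checks that they are still equal. It is not feasible, but it has the relaxed run $1,0,1$.
\end{example}

The check consists in recording the directions in which the current point could have been displaced. For $D\subseteq V$, $S\subseteq\{1,2,3\}$ and $p\in\ol{O}$, let
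\[E(D,p)=\cone(D)+\R p,\qquad G(S,p)=\ol{F_S}+\R p.\]
The triple $(D,S,p)$ is \textbf{consistent} if $\ri E(D,p)\cap\ri G(S,p)\neq\emptyset$. We also set
\[\nxt(D,S,p)=\begin{cases}D&\text{if }p\in O,\\ V\cap E(D,p)\cap G(S,p)&\text{if }p\in\partial.\end{cases}\]
Along a relaxed run, define $D_0=\emptyset$ and
\[D_i^+=\begin{cases}D_{i-1}\cup\{v_i\}&\text{if step $i$ is idle,}\\ D_{i-1}\cup\{v_i,-v_i\}&\text{if step $i$ is active,}\end{cases}
\qquad D_i=\nxt(D_i^+,S_i,p_i).\]
Step $i$ \textbf{passes} if $(D_i^+,S_i,p_i)$ is consistent.

\begin{lemma}\label{lem-strict}
Take any relaxed run of $w$. Then $w$ is feasible if and only if every step of this relaxed run passes.
\end{lemma}

In Example~\ref{ex-relax}, the last step fails: $G$ is $\{0\}$, and $E$ is a half-plane with $0$ on its edge.

If $p_i\in O$, then $S_i=\{1,2,3\}$ and $G(S_i,p_i)=\R^3$. So the step passes and $D_i=D_i^+$, whatever the exact value of $p_i$. On the boundary, finitely many sign tests suffice.

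\begin{observation}\label{obs-sign}
Fix $D,D'\subseteq V$ and $S\subseteq\{1,2,3\}$. The set of $p\in\partial$ such that $(D,S,p)$ is consistent is sign-definable. So is the set of $p\in\partial$ such that $\nxt(D,S,p)=D'$.
\end{observation}
\begin{proof}
Both are Boolean combinations of conditions of the form $(u+\R p)\cap X\neq\emptyset$, with $u\in V$ and $X$ sign-definable. For $\nxt$, take $X=\cone(D)$ or $X=\ol{F_S}$. For consistency, by \eqref{eq-sum}, take $u=0$ and $X=\ri\cone(D)-F_S$.

If $u\in X$, such a condition always holds. Otherwise it says that $p$ or $-p$ belongs to $\{y:\exists s>0,\ y+su\in X\}$, which is sign-definable.
\end{proof}

\subsection{Pushing Runs to the Boundary}

In a relaxed run, a \textbf{contact} is a time $i$ with $p_i\in\partial$. Time $0$ is a contact. A \textbf{stretch} is the sequence of steps between two consecutive contacts.

\begin{definition}[Paths]
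Let $u=u_1\cdots u_k$ be a word over $V\setminus\{0\}$, and let $a,b\in\partial$. A \textbf{$u$-path} from $a$ to $b$ is a tuple $(\delta_1,\dots,\delta_k)\in\R_{\geq0}^k$ such that $b=a+\sum_j\delta_ju_j$ and the \textbf{junctions}
\[J_l=a+\sum_{j\leq l}\delta_ju_j\qquad(1\leq l<k)\]
lie in $\ol O$. The path is \textbf{strict} if all the $\delta_j$ are positive and all the junctions lie in $O$. It is \textbf{split} if it is the sum of a $u$-path from $a$ to $0$ and a $u$-path from $0$ to $b$.
\end{definition}

If a stretch has more than one step, its first and last steps are active, because they enter and leave $O$. Hence the active steps of a stretch always form a strict path. A relaxed run is \textbf{normal} if, in every stretch, this path has at most $26$ steps, and is split whenever it has three steps or more.

\begin{lemma}\label{lem-normal}
Suppose that the last instruction $(v,S)$ of $w$ has $S\neq\{1,2,3\}$. If $w$ has a relaxed run, then it has a normal relaxed run.
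\end{lemma}

For a word $u$ of length $k\leq26$, let $R_u$ be the set of pairs $(a,b)\in\partial\times\partial$ that are joined by a strict $u$-path, which we require to be split if $k\geq3$. In a normal relaxed run, consecutive contact points are related by one of these finitely many relations.

\section{Simulating Three Counters with One Stack}\label{sec-stack}

This section proves Theorem~\ref{thm-feas}. We introduce automata with one real register and show that a stack simulates them. We then show that they can apply the relations $R_u$.

\subsection{Continued Fractions on a Stack}

\begin{definition}[Fraction automaton]
A \textbf{fraction automaton} is a nondeterministic finite automaton, with silent transitions, equipped with a register $r\in\R_{\geq0}$ that is initially $0$. It accepts by final state. A transition may perform one of the following operations, and blocks if the stated condition fails.
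\begin{itemize}
\item Test $r<1$, or $r\in\N$, or $r\notin\N$.
\item $\op{inc}$ adds $1$ to $r$. If $r\geq1$, $\op{dec}$ subtracts $1$. If $r>0$, $\op{inv}$ replaces $r$ with $1/r$.
\item $\op{floor}$ replaces $r$ with $\lfloor r\rfloor$, and $\op{any}$ replaces it with any number in $(\lfloor r\rfloor,\lfloor r\rfloor+1)$.
\item If $r\notin\N$, $\op{up}$ replaces $r$ with any number in $(r,\lfloor r\rfloor+1)$, and $\op{down}$ replaces it with any number in $(\lfloor r\rfloor,r)$.
\end{itemize}
\end{definition}

We write programs as regular expressions over these operations. Without using $\op{inv}$, one can compare $r$ with $0$ and with $1$, and set $r$ to $0$ or to $1$. The following programs do not use $\op{inv}$ either:
\begin{align*}
\op{Greater}&=\op{up}\ \cup\ (r\in\N);\op{any}\ \cup\ \op{inc}^+;(\op{floor}\cup\op{any}),\\
\op{Smaller}&=\op{down}\ \cup\ (r\notin\N);\op{floor}\ \cup\ \op{dec}^+;(\op{floor}\cup\op{any}),\\
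\op{Slide}&=(r\in\N);\op{any}\ \cup\ (r\notin\N);\bigl(\op{up}\ \cup\ \op{floor};\op{inc}\ \cup\ \op{down};\op{inc}\bigr).
\end{align*}
They replace $r$ with any number in $(r,\infty)$, in $[0,r)$ and in $(r,r+1)$, respectively.

\begin{lemma}\label{lem-cf}
The language of a fraction automaton is context-free.
\end{lemma}
\begin{proof}
We let a stack denote a \emph{set} of register values. The stack, written with its top on the left, is a sequence of frames $\tau1^n\#$. Here $n\in\N$, and the tag $\tau$ is one of the five symbols $\mathsf 0$, $*$, $=$, $<$, $>$. Define
\[\den{\tau1^n\#\gamma}=\begin{cases}
\{n\}&\text{if $\tau$ is }\mathsf0,\\
(n,n+1)&\text{if $\tau$ is }*,\\
\{n+f:\ 0<f<1\text{ and }f\mathrel\tau 1/s\text{ for some }s\in\den\gamma\}&\text{otherwise.}
\end{cases}\]
A stack $\tau1^n\#\gamma$ is \emph{well formed} if $\tau$ is $\mathsf0$ or $*$, or if $\gamma$ is well formed and $\den\gamma\subseteq(1,\infty)$. It then denotes either $\{n\}$ or a non-empty subset of $(n,n+1)$. The initial stack is $\mathsf0\#$.

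For each operation we give a nondeterministic routine with the following property. Started on a well-formed stack, it produces only well-formed stacks, and the union of their denotations is the image of the old denotation under the operation.

The test $r<1$ checks that the tag is followed by $\#$, and the tests $r\in\N$ and $r\notin\N$ check whether the tag is $\mathsf0$. The operation $\op{inc}$ rewrites the top $\tau$ into $\tau1$, and $\op{dec}$ does the converse. The next four operations only change the top tag:
\begin{center}
\begin{tabular}{lccccc}
\toprule
old tag & $\mathsf0$ & $*$ & $=$ & $<$ & $>$\\
\midrule
$\op{floor}$ & $\mathsf0$ & $\mathsf0$ & $\mathsf0$ & $\mathsf0$ & $\mathsf0$\\
$\op{any}$ & $*$ & $*$ & $*$ & $*$ & $*$\\
$\op{up}$ & blocks & $*$ & $>$ & $*$ & $>$\\
$\op{down}$ & blocks & $*$ & $<$ & $<$ & $*$\\
\bottomrule
\end{tabular}
\end{center}
The last two rows are correct because $(0,1)$ is densely ordered and has no end points. At this stage we have routines for $\op{Greater}$, $\op{Smaller}$ and the comparisons with $0$ and $1$.

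It remains to treat $\op{inv}$. If $r=0$ it blocks, and if $r=1$ it does nothing. If $r>1$, push the frame ${=}\#$. If $0<r<1$, the stack is $\tau\#\gamma$ with $\tau\neq\mathsf0$, and there are four cases.
\begin{itemize}
\item If $\tau$ is $=$, the inverses form the set $\den\gamma$. Pop the frame.
\item If $\tau$ is $<$, the inverses are the numbers above some $s\in\den\gamma$. Pop the frame and run $\op{Greater}$.
\item If $\tau$ is $>$, the inverses are the numbers between $1$ and some $s\in\den\gamma$. Pop the frame, run $\op{Smaller}$, and test $r>1$.
\item If $\tau$ is $*$, the inverses are all the numbers above $1$. Change the tag to $\mathsf0$, run $\op{Greater}$, and test $r>1$.
\end{itemize}
The routines called here do not use $\op{inv}$, so there is no recursion and the control is finite.

By induction on a path of the fraction automaton, the set of possible register values at its end is the union of the denotations of the stacks reachable along it. These denotations are non-empty. So the path can be executed by the fraction automaton if and only if it can be executed by the pushdown automaton.
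\end{proof}

\subsection{Programming Relations on the Plane}

A fraction automaton can store a vector $z=(x,y)\in\R^2$ up to positive scaling. It keeps the signs of $x$ and $y$ in its control state. When $xy\neq0$ it keeps $|x/y|$ in the register, and otherwise the register is irrelevant.

Let $\rho\subseteq\R^2\times\R^2$ be invariant under $(z,z')\mapsto(sz,sz')$ for $s>0$. We say that $\rho$ is \textbf{programmable} if some program, started on any representation of $z$, has as possible outcomes exactly the vectors $z'$ with $(z,z')\in\rho$, up to positive scaling. Programmable relations are closed under finite union and composition. A \textbf{unit matrix} is a $2\times2$ integer matrix with determinant $-1$, $0$ or $1$.

\begin{lemma}\label{lem-plane}
The following relations are programmable:
\begin{enumerate}
\item[(a)] the test $z\in X$, and the product $X\times Y$, for sign-definable $X,Y\subseteq\R^2$;
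\item[(b)] $z\mapsto Az$, where $A$ is a unit matrix or a singular rational matrix;
\item[(c)] $z\mapsto z+\delta c$ with any $\delta>0$, where $c\in\Z^2$;
\item[(d)] $z\mapsto(1-t)Az+tBz$ with any $t\in(0,1)$, where $A$ and $B$ are unit matrices and $A-B$ has rank at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) and (b). Every matrix of $\GL_2(\Z)$ is a product of the maps $x:=-x$, $(x,y):=(y,x)$ and $x:=x+y$. The first changes a sign. The second exchanges the signs and applies $\op{inv}$ if $xy\neq 0$. The third does nothing if $y=0$. If $x=0\neq y$, it copies the sign of $y$ and sets $r:=1$. It is $\op{inc}$ if $xy>0$. If $xy<0$, it is $\op{dec}$ when $r>1$, and it makes $x$ zero when $r=1$. When $r<1$, it flips the sign of $x$ and replaces $r$ with $1-r$, which is the effect of $\op{inv};\op{dec};\op{inv};\op{inc};\op{inv}$.

A non-zero integer linear form is a positive multiple of the first row of some $M\in\GL_2(\Z)$. To learn its sign, apply $M$, read the first sign, and apply $M^{-1}$. This gives all sign-definable tests. For $X\times Y$, test $X$, guess new signs and a new positive $r$, and test $Y$. A singular rational matrix has the form $Az=\ell(z)c$, with $\ell$ a rational linear form and $c\in\Z^2$. Up to positive scaling, $Az$ is then $c$, $0$ or $-c$ according to the sign of $\ell(z)$, so the map is a union of three products.

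(c) The case $c=0$ is trivial. Otherwise, after conjugating by a matrix of $\GL_2(\Z)$ and rescaling $\delta$, the relation is $x:=x+\delta$. If $y=0$, only signs are involved. Suppose $y\neq0$. If $x>0$, run $\op{Greater}$. If $x=0$, guess any positive $x$. If $x<0$, there are three options: run $\op{Smaller}$ and test $r>0$, or make $x$ zero, or guess any positive $x$.

(d) We first program the \emph{shear} $x:=x+ty$ with $t\in(0,1)$. It does nothing if $y=0$. It commutes with $z\mapsto-z$, so we may assume $y=1$, and $x$ has to move to any point of $(x,x+1)$. If $x\geq0$, run $\op{Slide}$, after setting $r:=0$ in case $x=0$. If $x\leq-1$, run $\op{dec};\op{Slide}$. If $-1<x<0$, the target is $(-r,0)\cup\{0\}\cup(0,1-r)$, and we guess one of the three parts. The two intervals are obtained with $\op{Smaller}$ and the test $r>0$, preceded by $r:=1-r$ for the second one.

Write $[A,B]$ for the relation in (d). Suppose that $B$ is a singular rational matrix, say $Bz=\ell(z)c$, and that $A$ is as in (b). Up to positive scaling, the outcomes are the vectors $Az+\delta\varepsilon c$ with $\delta>0$, where $\varepsilon\in\{-1,0,1\}$ is the sign of $\ell(z)$. So $[A,B]$ is programmable by (a), (b) and (c). The same holds if $A$ is the singular one, since $[A,B]=[B,A]$.

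Now let $A,B\in\GL_2(\Z)$. The relation $[A,B]$ is $A$ followed by $[I,BA^{-1}]$, so we may assume $A=I$. As $B-I$ is singular, $B$ fixes a primitive integer vector. After conjugation in $\GL_2(\Z)$, this vector is $(1,0)$, and
\[B=\begin{pmatrix}1&m\\0&1\end{pmatrix}\qquad\text{or}\qquad B=\begin{pmatrix}1&m\\0&-1\end{pmatrix},\qquad m\in\Z.\]
In the first case the relation is $x:=x+tmy$. It is the composition of $|m|$ shears, conjugated by $x:=-x$ if $m<0$. In the second case the matrix $N=(I+B)/2$ is singular. According to whether $t<\frac12$, $t=\frac12$ or $t>\frac12$, the relation is the union of $[I,N]$, the map $N$, and $[N,B]$. All three have been treated.
\end{proof}

Let $H_j$ be the plane $x_j=0$ of $\R^3$, identified with $\R^2$ by dropping coordinate $j$. Every point of $\partial$ lies in some $H_j$.

\begin{lemma}\label{lem-Ru}
For every word $u$ of length at most $26$ and all $j,l\in\{1,2,3\}$, the relation $R_u\cap(H_j\times H_l)$ is programmable.
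\end{lemma}
\begin{proof}
For $v\in V$ with $v_l\neq0$, let $\pi_{l,v}(x)=x-x_lv_lv$ be the projection onto $H_l$ along $v$. Its restriction to $H_j$ is a unit matrix. Indeed, it is the identity if $j=l$. Otherwise, let $m$ be the third index, and let $e_1,e_2,e_3$ be the standard basis. The projection fixes $e_m$ and sends $e_l$ to an integer vector whose $j$-th coordinate is $-v_lv_j$. So its determinant is $\pm v_j$.

Let $a\in H_j$ be the input and $b\in H_l$ the output. The conditions $a\geq0$ and $b\geq0$ are tests, made at the start and at the end. We distinguish cases by the length of $u$.

\emph{Length $0$.} Test $a_l=0$ and apply $\pi_{l,e_l}$. This rewrites $a$ in the coordinates of $H_l$.

\emph{Length $1$,} say $u=v$. If $v_l\neq0$, then $b_l=0$ forces $\delta=-a_lv_l$. Test that this number is positive and apply $\pi_{l,v}$. If $v_l=0$, then $a$ must lie in $H_l$. Proceed as for length $0$, and apply Lemma~\ref{lem-plane}(c) with the vector $v\in H_l$.

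\emph{Length $2$,} say $u=vv'$. The junction $J=a+\delta v$ lies in $O$, and $b_l=0$. So the relation is empty unless $v'_l=-1$. In that case the second step has length $J_l>0$, and $b=\pi(J)$ with $\pi=\pi_{l,v'}$. For $J$ to lie in $O$, we need $a_i>0$ whenever $v_i\leq0$, and we test this.

If $v$ has no entry $-1$, then every $\delta>0$ is allowed and $b=\pi(a)+\delta\pi(v)$. This is programmable by Lemma~\ref{lem-plane}(b,c). Otherwise, use tests to find an index $i$ with $v_i=-1$ for which $a_i$ is least. The allowed values are $\delta=ta_i$ with $t\in(0,1)$. Since $\pi_{i,v}(a)=a+a_iv$, we get
\[b=(1-t)\,\pi(a)+t\,\pi(\pi_{i,v}(a)).\]
On $H_j$, the map $\pi$ is a unit matrix, and $\pi\circ\pi_{i,v}$ is a product of two unit matrices. Their difference $a\mapsto a_i\pi(v)$ has rank at most $1$. So Lemma~\ref{lem-plane}(d) applies.

\emph{Length at least $3$.} The \emph{pattern} of a $u$-path records which of its step lengths and which coordinates of its junctions are zero. Let $X_\alpha$ be the set of $a\in\partial$ that have a $u$-path to $0$ with pattern $\alpha$. Let $Y_\beta$ be the set of $b\in\partial$ that have a $u$-path from $0$ with pattern $\beta$. These sets are projections of sign-definable sets, so they are sign-definable.

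When we add two such paths, their step lengths add up and so do their junctions. Hence the sum is strict exactly when $\alpha$ and $\beta$ are disjoint. Therefore $R_u$ is the finite union of the products $X_\alpha\times Y_\beta$ over disjoint patterns, and Lemma~\ref{lem-plane}(a) applies.
\end{proof}

\subsection{Recognising Feasible Words}

\begin{proof}[Proof of Theorem~\ref{thm-feas}]
We build a fraction automaton that guesses a normal relaxed run of its input. Its control stores a set $D\subseteq V$, an index $j$, and the word $u$ of active directions in the current stretch. It stores the last contact point as a vector of $H_j$, up to positive scaling. Initially $D$ and $u$ are empty, $j=1$, and the point is $0$.

On reading $(v,S)$, the automaton first guesses whether the step is active, which requires $v\neq0$. It adds $v$ to $D$. If the step is active, it also adds $-v$ to $D$ and appends $v$ to $u$, blocking if $u$ becomes longer than $26$. It then guesses whether the step ends in a contact.
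\begin{itemize}
\item If not, it checks that $S=\{1,2,3\}$ and that $u$ is non-empty.
\item If so, it checks that the step is active or that $u$ is empty. It guesses $l$ and applies $R_u\cap(H_j\times H_l)$, which gives a new point $p$. It checks that $p\in\ol{F_S}$, that $p\neq0$ if $S\neq\emptyset$, and that $(D,S,p)$ is consistent. Finally it sets $D:=\nxt(D,S,p)$ and $j:=l$, and empties $u$.
\end{itemize}
The automaton accepts when $u$ is empty, that is, at a contact. All of this can be programmed, by Observation~\ref{obs-sign} and Lemmas~\ref{lem-plane} and~\ref{lem-Ru}. By Lemma~\ref{lem-cf}, the accepted language $L$ is context-free.

Let $w\in L$ and take an accepting computation. Each $R_u$ is invariant under simultaneous scaling of its two arguments. So we can choose, one after the other, actual contact points and strict paths between them that agree with the computation. Consider a step that was guessed not to end in a contact. After it, $u$ is non-empty, and the stretch is later closed by an active step. So this step ends at a junction, which lies in $O$. We thus obtain a relaxed run of $w$, and the automaton has computed its sets $D_i$. The steps that end in $O$ pass automatically, and the others have been checked. By Lemma~\ref{lem-strict}, $w$ is feasible.

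Conversely, let $w$ be feasible, with last instruction $(v,S)$ such that $S\neq\{1,2,3\}$. By Lemma~\ref{lem-normal}, $w$ has a normal relaxed run. By Lemma~\ref{lem-strict}, all its steps pass. The automaton can follow this relaxed run, so $w\in L$.

A feasible word that ends with $S=\{1,2,3\}$ remains feasible when we append the instruction $((-1,0,0),\{2,3\})$. Moreover, the empty word is in $L$, and prefixes of feasible words are feasible. Hence $\Feas$ is the set of prefixes of words of $L$, and so it is context-free.
\end{proof}

\begin{remark}
Two features of the model are used in an essential way. The entries of the updates lie in $\{-1,0,1\}$, which makes the projections in Lemma~\ref{lem-Ru} unit matrices. Runs can also be rescaled, which removes the bound $\delta<1$ in Lemma~\ref{lem-upper}. We make no claim about arbitrary integer update vectors, or about runs from a prescribed non-zero valuation.
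\end{remark}

\section{Constant Tests and Reversal-Bounded Counters}\label{sec-rest}

The three propositions of this section make up Theorem~\ref{thm-rest}. The first uses a finite abstraction by corners of unit squares, in the spirit of the corner-point abstraction of timed automata \cite{BBL}.

\begin{proposition}
Given $b\in\N$ and a machine $\M$ with two $k$-testable purely dense-choice counters, one can decide whether $q_f$ is reachable by a run that stays in $[0,b]^2$. This takes time polynomial in $b$ and in the size of $\M$.
\end{proposition}
\begin{proof}
A \emph{cell} is a product of two sets, each of the form $\{n\}$ or $(n,n+1)$ with $n\in\N$, that is contained in $[0,b]^2$. Every guard is constant on every cell. A \emph{tile} is the convex hull of a non-empty set of corners of a unit grid square in $[0,b]^2$, where we may assume $b\geq1$. There are $O(b^2)$ tiles, and the relative interior of each lies in a single cell.

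Let $P$ be a tile and $v\in\{-1,0,1\}^2$. By \eqref{eq-sum}, the update $v\Delta$ sends $\ri P$ onto $\ri P'$, where $P'=P+[0,1]v$. The polygon $P'$, which may be degenerate, has integer vertices. Its edges are horizontal, vertical or diagonal.

Let $Z$ be a cell that meets $\ri P'$. By \eqref{eq-cap}, $\ri P'\cap Z=\ri(P'\cap\ol Z)$. A vertex of $P'\cap\ol Z$ is a vertex of $P'$, a corner of $\ol Z$, or a point where an edge of $P'$ crosses a grid line transversally. Given the directions of the edges, all these points have integer coordinates. So $P'\cap\ol Z$ is a tile.

Thus the successors of a set $\{q\}\times\ri P$ within $[0,b]^2$ form a computable union of sets of the same form. The initial configuration is such a set, so the problem is one of reachability in a graph with $O(|Q|b^2)$ vertices.
\end{proof}

With a third counter, we can use Minsky's encoding of two counters in one number \cite{Minsky}.

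\begin{proposition}
The State Reachability Problem is undecidable for three $2$-bounded $1$-testable purely dense-choice counters.
\end{proposition}
\begin{proof}
We simulate a two-counter Minsky machine started with both counters at zero, whose halting problem is undecidable. Name our counters $x,y,z$. We let every transition require $x,y,z\leq1$, by splitting it into cases, so that no counter ever exceeds $2$.

Suppose $z=0$. As in Lemma~\ref{lem-lower}, updates followed by zero tests can clear a counter, transfer one counter to another, and perform $x:=x+y$ or $y:=y-x$ with $z$ as temporary storage. For instance, $x:=x+y$ consists of the update $(\Delta,-\Delta,\Delta)$, the test $y=0$, the update $(0,\Delta,-\Delta)$ and the test $z=0$.

We represent the values $(c,d)$ of the Minsky counters by $x=z=0$ and $y=1/n$, where $n=5\cdot2^c3^d$. Let $m\in\{2,3\}$.
\begin{itemize}
\item To initialise, add $\Delta$ to $y$, perform $x:=x+y$ five times, test $x=1$, and clear $x$.
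\item To multiply $n$ by $m$, add $\Delta$ to $x$, perform $y:=y-x$ exactly $m$ times, test $y=0$, and transfer $x$ to $y$.
\item To test $c$ or $d$ for zero, repeat $x:=x+y$ until $x=1$, and clear $x$. There are exactly $n$ repetitions. Counting them modulo $6$ in the control tells whether $2$ or $3$ divides $n$.
\item To divide $n$ by $m$, once $m$ is known to divide $n$, perform $x:=x+y$ exactly $m$ times, clear $y$, and transfer $x$ to $y$.
\end{itemize}
Each routine can be completed with all counters at most $1$, and every completed execution has the stated effect.
\end{proof}

The last reduction is from Hilbert's tenth problem, which Ibarra \cite{Ibarra} used in a similar way for two-way reversal-bounded machines.

\begin{proposition}
The State Reachability Problem is undecidable for two $1$-bounded purely dense-choice counters together with finitely many dense-choice counters that make at most one reversal, with zero tests only.
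\end{proposition}
\begin{proof}
It is undecidable whether a finite system of equations of the forms $\alpha=1$, $\alpha+\beta=\gamma$ and $\alpha\beta=\gamma$ has a solution in positive integers \cite{Mat}. Give each occurrence of a variable its own counter. The machine first guesses the value of each variable, by adding $1$ to all of its counters simultaneously, one or more times. It checks the equations of the first two forms with simultaneous decrements and zero tests.

To check $\alpha\beta=\gamma$, it uses the two purely dense-choice counters $x,y$, which start at zero, and two fresh counters $e,e'$. It adds $\Delta$ to $x$, so that $x=\varepsilon$ for some $\varepsilon\in(0,1)$. A \emph{round} transfers $x$ to $y$ in one step and back in another, with a zero test after each. Both steps are forced to choose $\delta=\varepsilon$. If they also add $\Delta$ to $e$, the round increases $e$ by exactly $2\varepsilon$.

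The machine performs $\alpha$ rounds that increase $e$, counting them down on the counter of $\alpha$. In the same way, it performs $\gamma$ rounds that increase $e'$. Using decrements by $1$ and zero tests, it checks that $e=1$ and $e'=\beta$. Finally it clears $x$.

These checks say that $2\alpha\varepsilon=1$ and $2\gamma\varepsilon=\beta$. Such an $\varepsilon\in(0,1)$ exists exactly when $\alpha\beta=\gamma$. Throughout, $x+y<1$, and every other counter is first increased and then decreased.
\end{proof}

Adding a third counter or allowing more tests preserves undecidability. The last proposition therefore accounts for the four bold entries in the last two columns of Figure~\ref{fig-landscape}.

\begin{thebibliography}{99}
\small
\bibitem{AGLP} S.~Almagor, A.~Ghosh, T.~Leys and G.~A.~P\'erez. The geometry of reachability in continuous vector addition systems with states. In \emph{MFCS}, 2023. arXiv:2210.00785.
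\bibitem{BHMTZ} A.~R.~Balasubramanian, M.~Hague, R.~Majumdar, R.~S.~Thinniyam and G.~Zetzsche. General decidability results for systems with continuous counters. arXiv:2511.21559, 2025.
\bibitem{BH} M.~Blondin and C.~Haase. Logics for continuous reachability in Petri nets and vector addition systems with states. In \emph{LICS}, 2017.
\bibitem{BLMOP} M.~Blondin, T.~Leys, F.~Mazowiecki, P.~Offtermatt and G.~A.~P\'erez. Continuous one-counter automata. In \emph{LICS}, 2021. arXiv:2101.11996.
\bibitem{BFS} F.~Bouchy, A.~Finkel and P.~San Pietro. Dense-choice counter machines revisited. \emph{Theoretical Computer Science}, 542:17--31, 2014. Preliminary version: arXiv:0911.3405, whose Section~3 contains the table of open cases.
\bibitem{BBL} P.~Bouyer, E.~Brinksma and K.~G.~Larsen. Optimal infinite scheduling for multi-priced timed automata. \emph{Formal Methods in System Design}, 32(1):3--23, 2008.
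\bibitem{Ibarra} O.~H.~Ibarra. Reversal-bounded multicounter machines and their decision problems. \emph{Journal of the ACM}, 25(1):116--133, 1978.
\bibitem{JL} N.~D.~Jones and W.~T.~Laaser. Complete problems for deterministic polynomial time. \emph{Theoretical Computer Science}, 3(1):105--117, 1976.
\bibitem{Mat} Y.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{Minsky} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{PS} I.~Potapov and P.~Semukhin. Vector reachability problem in $\mathrm{SL}(2,\Z)$. In \emph{MFCS}, 2016.
\bibitem{Rock} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem{UM} Y.~Uezato and Y.~Minamide. Pushdown systems with stack manipulation. In \emph{ATVA}, 2013.
\bibitem{Vialard} I.~Vialard. Deciding the value of two-clock almost non-Zeno weighted timed games. arXiv:2508.00014, 2025.
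\bibitem{XDIP} G.~Xie, Z.~Dang, O.~H.~Ibarra and P.~San Pietro. Dense counter machines and verification problems. In \emph{CAV}, LNCS 2725, 2003.
\end{thebibliography}

\appendix

\section{Proofs of Section~\ref{sec-simpl}}\label{sec-app}

\subsection{Proof of Lemma~\ref{lem-strict}}

We begin with two facts about cones.

\begin{lemma}\label{lem-local}
Let $X,Y$ be convex cones and $p\in X\cap Y$. Then
\[(X\cap Y)+\R p=(X+\R p)\cap(Y+\R p).\]
Moreover, $\ri X$ meets $\ri Y$ if and only if $\ri(X+\R p)$ meets $\ri(Y+\R p)$.
\end{lemma}
\begin{proof}
A vector $y$ lies in $X+\R p$ if and only if $y+sp\in X$ for all large enough $s$. The same holds for $Y$ and for $X\cap Y$, which gives the equality. By \eqref{eq-sum}, $\ri(X+\R p)=\ri X+\R p$. By \eqref{eq-cone}, $y$ lies in this set if and only if $y+sp\in\ri X$ for all large enough $s$. The same holds for $Y$, which gives the second claim.
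\end{proof}

\begin{lemma}\label{lem-planar}
Let $X,Y$ be finite subsets of a two-dimensional real vector space. The cone $\cone(X)\cap\cone(Y)$ is generated by the elements of $X\cup Y$ that it contains.
\end{lemma}
\begin{proof}
Let $z\neq0$ be in the intersection. By Carath\'eodory's theorem, $z\in\cone(X')\cap\cone(Y')$ for linearly independent sets $X'\subseteq X$ and $Y'\subseteq Y$. These two cones are sectors of angle less than $\pi$, possibly single rays. Their intersection is again such a sector, and each of its bounding rays bounds one of the two. So it is generated by the elements of $X'\cup Y'$ that it contains.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-strict}]
Fix a relaxed run of $w$, and define convex cones by
\[K_0=\{0\},\qquad K_i^+=K_{i-1}+\R_{\geq0}v_i,\qquad K_i=K_i^+\cap\ol{F_{S_i}}.\]
Then $p_i\in K_i$ for all $i$. We claim that
\begin{equation}\label{eq-tangent}
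K_i^+ +\R p_i=E(D_i^+,p_i)\quad(i\geq1),\qquad K_i+\R p_i=E(D_i,p_i)\quad(i\geq0).
\end{equation}
The second equality holds for $i=0$. Assume that it holds for $i-1$.

If step $i$ is idle, then $p_i=p_{i-1}$, and the first equality follows by adding $\R_{\geq0}v_i$ to both sides. If step $i$ is active, the cone $K_i^++\R p_i$ contains $-p_{i-1}=\delta_iv_i-p_i$ and $-v_i=(p_{i-1}-p_i)/\delta_i$. Hence
\[K_i^++\R p_i=K_{i-1}+\R p_{i-1}+\R v_i=\cone(D_{i-1})+\R p_{i-1}+\R v_i.\]
This is $E(D_i^+,p_i)$, because $\R p_{i-1}+\R v_i=\R p_i+\R v_i$.

By Lemma~\ref{lem-local}, we now have $K_i+\R p_i=E(D_i^+,p_i)\cap G(S_i,p_i)$. There are three cases.
\begin{itemize}
\item If $p_i\in O$, then $G(S_i,p_i)=\R^3$ and $D_i=D_i^+$.
\item If $p_i=0$, then $S_i=\emptyset$ by the definition of a relaxed run. Both sides of the second equality are $\{0\}$.
\item Otherwise, $\R^3/\R p_i$ is a plane. The cones $E(D_i^+,p_i)$ and $G(S_i,p_i)$ are invariant under translation by $\R p_i$. Their images in this plane are generated by images of elements of $V$, namely those of $D_i^+$ and the $e_j$ with $j\in S_i$. By Lemma~\ref{lem-planar}, their intersection is $\cone(D_i)+\R p_i$.
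\end{itemize}
This proves \eqref{eq-tangent}. Together with Lemma~\ref{lem-local}, it shows that step $i$ passes if and only if $\ri K_i^+$ meets $F_{S_i}$.

Let $U_i$ be the set of end points of the (non-relaxed) runs of the first $i$ instructions of $w$. Then $U_0=\ri K_0$. If $U_{i-1}=\ri K_{i-1}$, then by \eqref{eq-sum},
\[U_i=(U_{i-1}+\R_{>0}v_i)\cap F_{S_i}=\ri K_i^+\cap F_{S_i}.\]
If step $i$ fails, this set is empty and $w$ is not feasible. If step $i$ passes, it is non-empty, and it equals $\ri K_i$ by \eqref{eq-cap}. The lemma follows by induction on $i$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-normal}}

\begin{proof}
By the assumption on the last instruction, every relaxed run of $w$ ends with a contact, so its stretches cover it. Choose a relaxed run that maximises the number of idle steps plus the number of contacts. We show that it is normal. Consider a stretch from $a$ to $b$, whose active steps form a strict path $(\delta_1,\dots,\delta_k)$ with directions $u_1,\dots,u_k$.

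\medskip
\emph{The directions are pairwise distinct.} Suppose that $u_j=u_l$ with $j<l$. Choose $\varepsilon\in\{-1,1\}$ so that $\varepsilon u_j$ has a positive coordinate. For $t\geq0$, replace $\delta_j$ with $\delta_j+\varepsilon t$ and $\delta_l$ with $\delta_l-\varepsilon t$. The points visited between these two steps, which lie in $O$, are translated by $t\varepsilon u_j$. All the other points are unchanged.

Increase $t$ until one of the two step lengths becomes zero, or until a translated point reaches $\partial$. This happens at a finite value of $t$, since one of the two lengths decreases. The translated points are still non-zero, because one of their coordinates has increased. Their instructions have $S=\{1,2,3\}$, so they may lie anywhere in $\ol O\setminus\{0\}$. We obtain a relaxed run that keeps all previous idle steps and contacts and has at least one more, a contradiction. Hence $k\leq|V\setminus\{0\}|=26$.

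\medskip
\emph{If $k\geq3$, the path is split.} Let $P$ be the set of vectors $y=(s,\eta_1,\dots,\eta_k,s')\in\R_{\geq0}^{k+2}$ such that
\[sa+\sum_{j\leq k}\eta_ju_j=s'b,\qquad J_l(y):=sa+\sum_{j\leq l}\eta_ju_j\in\ol O\quad(1\leq l<k).\]
This is a pointed polyhedral cone, defined by three equations and some inequalities. At the point $z=(1,\delta_1,\dots,\delta_k,1)$, all the inequalities are strict. So $\dim P\geq(k+2)-3\geq2$, and at each point of an extreme ray of $P$ some inequality is tight.

Let $y$ generate an extreme ray. We claim that $s=0$ or $s'=0$. Suppose instead that both are positive. If $J_l(y)=0$ for some $l$, then
\[y=(s,\eta_1,\dots,\eta_l,0,\dots,0)+(0,\dots,0,\eta_{l+1},\dots,\eta_k,s').\]
These are two non-proportional elements of $P$, which contradicts extremality. So all the $J_l(y)$ are non-zero. Now modify the relaxed run as follows. Multiply everything before the stretch by $s$, give the active steps of the stretch the lengths $\eta_1,\dots,\eta_k$, and multiply everything after the stretch by $s'$. The result is a relaxed run that keeps all previous idle steps and contacts. The tight inequality at $y$ says that some $\eta_j$ is zero or that some $J_l(y)$ lies in $\partial$. This gives one more idle step or contact, a contradiction which proves the claim.

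Write $z$ as a sum of vectors on extreme rays of $P$. Let $z'$ be the sum of those with $s>0$, and $z''$ the sum of the others. By the claim, $z'$ has $(s,s')=(1,0)$ and $z''$ has $(s,s')=(0,1)$. So the middle coordinates of $z'$ form a path from $a$ to $0$, and those of $z''$ form a path from $0$ to $b$. Their sum is $(\delta_1,\dots,\delta_k)$, which is therefore split.
\end{proof}

\end{document}
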